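\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\re}{Re}
\def\cA{\mathcal A}\def\cB{\mathcal B}\def\cC{\mathcal C}\def\cD{\mathcal D}
\def\cE{\mathcal E}\def\cG{\mathcal G}\def\cH{\mathcal H}\def\cI{\mathcal I}
\def\cN{\mathcal N}\def\cT{\mathcal T}\def\cX{\mathcal X}
\def\bS{\mathbb S}\def\bT{\mathbb T}\def\bA{\mathbb A}\def\bB{\mathbb B}
\def\fb{\mathfrak b}\def\fd{\mathfrak d}\def\fe{\mathfrak e}
\def\fg{\mathfrak g}\def\fn{\mathfrak n}
\def\Dt{\mathbf D_t}\def\bw{\mathbf w}\def\p{\partial}\def\ls{\lesssim}
\def\jx{\langle\xi\rangle}\def\rs{\rho^\star}\def\br{\bar\rho}\def\be{\bar\eta}

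\title[Compressible surface waves without bulk viscosity]{Global Well-posedness of Compressible Viscous Surface Waves without Surface Tension or Bulk Viscosity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Free boundary problem; Compressible Navier--Stokes equations; Zero bulk viscosity; Korn's inequality; Global well-posedness.}

\begin{document}

\begin{abstract}
We study a horizontally infinite layer of compressible viscous fluid under gravity, with a free upper boundary and no surface tension. We prove global well-posedness near the equilibrium, in two and three dimensions, for every positive shear viscosity and every nonnegative bulk viscosity. This includes the two-dimensional problem with zero bulk viscosity, for which Korn's inequality and the parabolic smoothing of the velocity fail. The density and velocity perturbations lie in $H^m$ and the free boundary in $H^{m+1/2}$, for any integer $m\ge3$ and with no low frequency assumption. All these norms stay small for all time. In two dimensions the estimates are uniform as the bulk viscosity vanishes, and the linearized problem is ill-posed as soon as it becomes negative.
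\end{abstract}
\maketitle

\section{Introduction}

\subsection{Formulation of the problem}
Let $d=2$ or $3$. A barotropic fluid of density $\rho$ and velocity $u$ fills
$\Omega(t)=\{y\in\mathbb R^d:-b<y_d<\eta(t,y_h)\}$, between a rigid bottom $\Sigma_b$ and a free surface $\Sigma(t)$. Write $D$ for the horizontal gradient and $\cN=(-D\eta,1)$. The equations of motion are
\begin{equation}\label{NS}
\begin{cases}
\p_t\rho+\dv(\rho u)=0&\text{in }\Omega(t)\\
\rho(\p_tu+u\cdot\nabla u)+\nabla P(\rho)-\dv\bS[\nabla u]=-g\rho e_d&\text{in }\Omega(t)\\
\p_t\eta=u\cdot\cN,\quad \bS[\nabla u]\cN=(P(\rho)-p_{atm})\cN&\text{on }\Sigma(t)\\
u=0&\text{on }\Sigma_b.
\end{cases}
\end{equation}
Here $g>0$, and $P$ is smooth with $P'>0$. In terms of the shear viscosity $\mu>0$ and the bulk viscosity $\mu'$,
\[
\bS[Z]=\mu\Big(Z+Z^T-\frac2d(\tr Z)I\Big)+\mu'(\tr Z)I .
\]
We set
\[
\kappa:=\mu'+\frac{d-2}{d}\mu,\qquad\text{so that}\qquad Lu:=\dv\bS[\nabla u]=\mu\Delta u+\kappa\nabla\dv u .
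\]
We assume throughout that an equilibrium exists. This means that $p_{atm}=P(\rs)$ for some $\rs>0$, and that $gb$ belongs to the range of the enthalpy $h(\rho)=\int_{\rs}^\rho P'(s)s^{-1}ds$. The equilibrium is $u=0$, $\eta=0$, $\br(y_d)=h^{-1}(-gy_d)$. It occupies $\Omega=\mathbb R^{d-1}\times(-b,0)$, whose top is denoted by $\Sigma$.

\subsection{Related results}
For incompressible layers, Beale proved local well-posedness without surface tension \cite{B1} and global well-posedness with it \cite{B2}. Without surface tension, Guo and Tice \cite{GT} constructed global solutions in $3D$ under a low frequency assumption. Wang \cite{W} removed that assumption and also treated $2D$.

For compressible fluids, Jang, Tice and Wang \cite{JTW} studied horizontally periodic layers. Gui and Zhang \cite{GZ} treated the infinite layer in $3D$, with little normal regularity but with a low frequency assumption. The work closest to ours is that of Sun and Wang \cite{SW}. They need no low frequency assumption, and prove global well-posedness for small data in $H^{4N}\times H^{4N}\times H^{4N+1/2}$, $N\ge4$, provided that
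\begin{equation}\label{old}
\mu'>0\ \text{ if }d=2,\qquad \mu'\ge0\ \text{ if }d=3.
\end{equation}
Their estimate allows the squared $H^{4N+1/2}$ norm of $\eta$ to grow like $1+t$.

The physical range is $\mu'\ge0$, so \eqref{old} omits the two-dimensional fluids that obey Stokes' hypothesis $\mu'=0$. For these fluids the viscous stress vanishes on every holomorphic velocity field, and the stress boundary condition is no longer parabolic. We know of no well-posedness result for \eqref{NS} in this case, even locally in time. The aim of this paper is to cover the whole physical range, with fewer derivatives and with no growth in time.

\section{Main results}

\subsection{Reformulation in flattening coordinates}
We use a variant of the flattening of \cite{B2}. Write $z=x_d$, and fix a smooth $\chi(z)$ with $\chi=1$ for $z\ge-b/2$ and $\chi=0$ for $z\le-3b/4$. Put
\[
\be=e^{z|D|}\eta,\quad \varphi=\chi\be,\quad \Phi(t,x)=(x_h,z+\varphi),\quad J=1+\p_z\varphi,\quad \p_i^\cA=\p_i-J^{-1}\p_i\varphi\,\p_z .
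\]
The cofactor matrix $\cC_{ij}=J\delta_{ij}-\p_i\varphi\,\delta_{jd}$ satisfies $\p_j\cC_{ij}=0$, and $\cN:=\cC e_d$ extends the normal. The material derivative becomes
\[
\Dt=\p_t+v\cdot\nabla,\qquad v=\big(u_h,\ J^{-1}(u\cdot\cN-\p_t\varphi)\big).
\]
Since $v_d=0$ on $\p\Omega$, it also acts on functions on $\Sigma$. As in \cite{SW}, we replace the density by $q=h(\rho)+g(z+\varphi)$. With $S=\bS[\nabla_\cA u]$ and $\pi=P(\rho)-p_{atm}$, the problem reads
\begin{equation}\label{sys}
\begin{cases}
\Dt q-gu_d+P'(\rho)\dv_\cA u=0&\text{in }\Omega\\
\rho J(\Dt u+\nabla_\cA q)=\dv(S\cC)&\text{in }\Omega\\
\p_t\eta=u\cdot\cN,\quad (S-\pi I)\cN=0&\text{on }\Sigma\\
u=0&\text{on }\Sigma_b.
\end{cases}
\end{equation}
We also use $r:=q-g\be$, which equals $h(\rho)$ on $\Sigma$.

\subsection{Statement of the results}
Fix an integer $m\ge3$. The equations determine the time derivatives at $t=0$ from the data $(q_0,u_0,\eta_0)$. The data are \emph{compatible} if, at $t=0$,
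\[
\p_t^ju=0\ \text{ on }\Sigma_b\quad(2j\le m-1),\qquad \p_t^j\big((S-\pi I)\cN\big)=0\ \text{ on }\Sigma\quad(2j\le m-2).
\]
Let $\|\cdot\|_s$ and $|\cdot|_s$ be the norms of $H^s(\Omega)$ and $H^s(\Sigma)$. The energy and the dissipation are
\begin{align*}
\cE&:=\|q\|_m^2+\|u\|_m^2+|\eta|_{m+1/2}^2,\\
\cD&:=\|u\|_m^2+\|\nabla q\|_{m-1}^2+|D\eta|_{m-1}^2+\|S\|_m^2+\kappa\|u\|_{m+1}^2+\sum_{2\le2j\le m+1}\|\p_t^ju\|_{m+1-2j}^2 .
\end{align*}

\begin{thm}\label{main}
Let $m\ge3$ and $\mu>0$, and assume that
\begin{equation}\label{new}
\mu'\ge0\ \text{ if }d=2,\qquad \mu'>-\mu/3\ \text{ if }d=3.
\end{equation}
There are $\varepsilon_0,C>0$ such that all compatible data with $\cE(0)\le\varepsilon_0$ give rise to a solution of \eqref{sys} on $[0,\infty)$ with
\begin{equation}\label{est}
\sup_{t\ge0}\cE(t)+\int_0^\infty\cD\,dt+\sup_{t\ge0}\,(1+t)\big(\|u\|_0^2+\|r\|_0^2+|D\eta|_{-3/2}^2\big)\le C\cE(0).
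\end{equation}
It is the only solution with $\cE\in L^\infty_{loc}$ and $\cD\in L^1_{loc}$.

If $d=2$, then $\varepsilon_0$ and $C$ are uniform for $\mu'$ in bounded subsets of $[0,\infty)$. Moreover, if $\mu'\to0$ and the data converge in the norm $\sqrt\cE$, then the solutions converge to the solution with $\mu'=0$. The convergence holds in $H^s_{loc}$ for every $s<m$, locally uniformly in time.
\end{thm}

Condition \eqref{new} says that $\kappa\ge0$ in $2D$ and $\kappa>0$ in $3D$. The next result concerns the sharpness of this range and the factor $\kappa$ in $\cD$.

\begin{thm}\label{sharp}
Consider the linearization of \eqref{sys} at the equilibrium.
\begin{itemize}
\item[(1)] If $-\mu<\kappa<0$, then for every large $|\xi|$ it has a nonzero solution $e^{st+i\xi\cdot x_h}X(z)$ with $s\ge c|\xi|^2$, where $c>0$.
\item[(2)] If $d=2$, $\mu'=0$ and $m=3$, then no bound $\int_0^1\|u\|_4^2\,dt\le C\cE(0)$ holds for all compatible data.
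\end{itemize}
\end{thm}

\begin{rem}
Assume \eqref{old} and take $m=4N$. Then \eqref{est} removes the growth of $|\eta|_{4N+1/2}^2$ in \cite{SW}, and gives $\int_0^\infty\|u\|_{4N+1}^2dt<\infty$ with no time weight. The choice of flattening does not affect these norms. Our decay estimate is in a weaker norm than that of \cite{SW}; interpolation gives slower algebraic rates in intermediate norms. We do not settle the nonphysical endpoint $d=3$, $\mu'=-\mu/3$.
\end{rem}

\subsection{Strategy of the proof}
We prove estimates for $\kappa>0$ that are uniform in $\kappa$ when $d=2$, and then pass to the limit. There are three difficulties.

First, the shear viscosity does not see the holomorphic part of $u$. In Section \ref{s:lin} we recover its damping from the coupling with the density. The cross terms used there are in the spirit of Shizuta and Kawashima \cite{SK}. No derivative is gained.

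Second, the highest order tangential estimate contains a boundary integral which then loses a full derivative. Korn's inequality survives on half of the frequencies (Lemma \ref{half}). In Section \ref{s:tan} this turns the integral into a time derivative, up to terms that require a uniform bound for $|\eta|_{m+1/2}$.

Third, we must prove that bound. In Section \ref{s:eta} we correct $\langle D\rangle^{1/2}D^m\eta$ by bulk terms so that it solves a damped transport equation. Here we use the good unknown of Alinhac \cite{A}, which is also behind the cancellations in \cite{W,SW}. The stretching coefficient of this equation is a time derivative plus an integrable function. This follows from an $L^1$ in time estimate, similar in spirit to those of Danchin \cite{D}, in which every product of two dissipated quantities is harmless.

The normal derivatives are recovered in Section \ref{s:full}, by a form of the damped density equation of Matsumura and Nishida \cite{MN}. Uniqueness for $\kappa=0$ uses the argument of Yudovich \cite{Y}.

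\subsection{Notation}
The hat denotes the horizontal Fourier transform, $k=|\xi|$, and $\Lambda$ has symbol $\jx=(1+k^2)^{1/2}$. We write $\|f\|_{j,s}=\|\Lambda^sf\|_j$ on $\Omega$ and $|f|_\bA=\|\hat f\|_{L^1}$ on $\Sigma$. If $d=2$, then $\cH$ has symbol $-i\sgn\xi$, and $\tau=(1,\p_1\eta)$. We set
\[
[\p^\alpha,f_1,f_2]=\p^\alpha(f_1f_2)-(\p^\alpha f_1)f_2-f_1\p^\alpha f_2.
\]
The symbols $O_\Omega(A)$ and $O_s(A)$ denote functions of norm $\ls A$ in $L^2(\Omega)$ and in $H^s(\Sigma)$. If $d=2$, constants depend on $\kappa$ only through an upper bound. If $d=3$ they may depend on $\kappa$, so that $\|u\|_{m+1}^2\ls\cD$.

\section{Preliminaries}\label{s:pre}

In Sections \ref{s:pre}--\ref{s:full} we assume that $\kappa>0$ and that the solution is given on $[0,T]$, with
\begin{equation}\label{apr}
\cX^2:=\sup_{[0,T]}\cE+\int_0^T\cD\,dt\le\delta
\end{equation}
for a small $\delta$. In this class the energy identities below are justified by mollification and Friedrichs' commutator lemma. We use the trace theorem and Lemma \ref{prod} without further mention.

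\subsection{Basic bounds}
Let
\begin{gather*}
\cB=\|u\|_m+\|\nabla q\|_{m-1}+|D\eta|_{m-1},\qquad
\cB_0=\|u\|_m+\|\nabla q\|_{m-1}+|D\eta|_{m-3/2},\\
\cB_1=\|u\|_{m-1}+\|\nabla q\|_{m-2}+\sqrt\cE\,\cB .
\end{gather*}
Thus $\cB_0+\cB_1\ls\cB\ls\min(\sqrt\cE,\sqrt\cD)$. By Plancherel's theorem, $\|\nabla\be\|_s\ls|D\eta|_{s-1/2}$ for $s\ge0$. The stress condition gives $|r|_0\ls|\pi|_0\ls\|u\|_2$. Hence
\begin{equation}\label{b1}
\|\varphi\|_{m+1}\ls\sqrt\cE,\qquad \|r\|_m+\|(\nabla\be,D\varphi)\|_{m-1/2}\ls\cB .
\end{equation}
Solving \eqref{sys} for the time derivatives gives, by induction on $j$,
\begin{equation}\label{b2}
\sum_{2j\le m}\|\p_t^ju\|_{m-2j}+\sum_{2j\le m-1}\Big(\|\p_t^j(v,\p_t\be)\|_{m-2j}+\|\p_t^{j+1}q\|_{m-1-2j}\Big)\ls\cB .
\end{equation}
The same induction bounds the left side of \eqref{b2}, with $m-1$ in place of $m$, by $\cB_1$.

\subsection{The viscous form}
Fix $\xi\neq0$. For functions of $z\in(-b,0)$, let $(\cdot,\cdot)$ and $\|\cdot\|$ be the $L^2$ product and norm, and let $\nabla=(i\xi,\p_z)$. For $H^1$ vector fields with $\psi(-b)=0$, put
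\[
a(\psi)=(\bS[\nabla\psi],\nabla\psi),\qquad \|\psi\|_\xi^2=\|\psi'\|^2+\jx^2\|\psi\|^2,\qquad [\psi]^2=a(\psi)+\|\psi\|^2 .
\]

\begin{lem}\label{korn}
\begin{itemize}
\item[(1)] If $k\ge1$, then $\psi=\mathsf c\,e^{kz}(-i\xi/k,1)+\tilde\psi$, with $\mathsf c\in\mathbb C$ and $\|\tilde\psi\|_\xi^2\ls a(\psi)$. If $k\le k_0$, then $\|\psi\|_\xi^2\le C(k_0)a(\psi)$.
\item[(2)] We have $a(\psi)\sim\|\bS[\nabla\psi]\|^2+\kappa\|\psi\|_\xi^2$, and
\[
\|\psi\|_\xi\ls a(\psi)^{1/2}+\jx\|\psi\|,\qquad \|\nabla\psi\|_{L^2(-b,-b/2)}\ls[\psi].
\]
\item[(3)] The field $\mathsf w=\frac1{2k}e^{kz}(e_d-z(i\xi,k))$ is divergence free, and
\begin{equation}\label{id}
\psi_d(0)=(\dv\psi,e^{kz})+\mu^{-1}(\bS[\nabla\psi],\nabla\mathsf w).
\end{equation}
\end{itemize}
\end{lem}

\begin{proof}
Let $\psi_\pm=\psi_d\pm i\xi\cdot\psi_h/k$, and let $\psi_\perp$ be the horizontal component orthogonal to $\xi$, which is absent if $d=2$. Expanding the form gives
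\begin{equation}\label{form}
a(\psi)=\frac\mu2\big(\|\psi_+'-k\psi_+\|^2+\|\psi_-'+k\psi_-\|^2\big)+\mu\|\nabla\psi_\perp\|^2+\kappa\|\dv\psi\|^2 .
\end{equation}
Integration by parts shows that
\begin{equation}\label{ode}
\|f'\|^2+k^2\|f\|^2\le\|f'+kf\|^2\qquad\text{if }f(-b)=0,
\end{equation}
and the same holds with $f'-kf$ if $f(0)=0$. Apply this to $\psi_-$ and to $\psi_+-\psi_+(0)e^{kz}$. This proves (1) for $k\ge1$, with $\mathsf c=\psi_+(0)/2$. For $k\le k_0$, integrate the equations for $\psi_\pm$ from $z=-b$.

For $k\ge1$, (1) and \eqref{form} give $\kappa k|\mathsf c|^2\ls a(\psi)$ and $|\mathsf c|^2/k\ls\|\psi\|^2+k^{-2}a(\psi)$. These bounds imply (2).

Finally, $-\Delta\mathsf w=\nabla e^{kz}$, and $\nabla\mathsf w+\nabla\mathsf w^T$ vanishes at $z=0$. So the last term of \eqref{id} equals $(\psi,\nabla e^{kz})$, which proves (3).
\end{proof}

For $\psi\in H^1(\Omega)$ vanishing on $\Sigma_b$ we also have
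\begin{equation}\label{aA}
a_\cA(\psi):=\int_\Omega J\,\bS[\nabla_\cA\psi]:\nabla_\cA\psi\sim\|\bS[\nabla_\cA\psi]\|_0^2+\kappa\|\psi\|_1^2 .
\end{equation}
If $d=3$, this is a small perturbation of (2). If $d=2$, use the pointwise bound $\bS[Z]:Z\gtrsim|\bS[Z]|^2+\kappa|Z+Z^T|^2$ and perturb the usual Korn inequality, which is (2) with $\kappa=\mu$. The smallness needed is therefore independent of $\kappa$.

\begin{lem}\label{half}
If $d=2$ and $U=\p_1^mu$, then
\[
\|\curl_\cA U+\cH\dv_\cA U\|_0+|U\cdot\tau-\cH(U\cdot\cN)|_{1/2}\ls\sqrt\cD .
\]
\end{lem}

\begin{proof}
Let $\mathsf U=U_1+iU_2$, $\bar\p_\cA=\p_1^\cA+i\p_2^\cA$ and $P_+=(1+i\cH)/2$. Since $\mu\bar\p_\cA(u_1+iu_2)=\frac12(S_{11}-S_{22})+iS_{12}$, we have $\|\bar\p_\cA\mathsf U\|_0\ls\sqrt\cD$. Because $\p_zU=\p_1O_\Omega(\cB)$, \eqref{c2} gives $[P_+,\nabla_\cA]\mathsf U=O_\Omega(\cB)$. By \eqref{ode},
\[
\|\nabla P_+\mathsf U\|_0\le\|(\p_1+i\p_2)P_+\mathsf U\|_0\ls\sqrt\cD+\sqrt\cE\,\|\nabla P_+\mathsf U\|_0 .
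\]
Thus $\|P_+\mathsf U\|_1\ls\sqrt\cD$. Now
\[
\dv_\cA U+i\curl_\cA U=(\p_1^\cA-i\p_2^\cA)\mathsf U,\qquad U\cdot\tau+iU\cdot\cN=(1-i\p_1\eta)\mathsf U .
\]
By \eqref{c2}, their images under $P_+$ are $O_\Omega(\sqrt\cD)$ and $O_{1/2}(\sqrt\cD)$. It remains to note that $f_1-\cH f_2=2\re P_+(f_1+if_2)$ for real $f_1,f_2$.
\end{proof}

\subsection{Perturbed linear form}
Let $\bw=(r,\nabla\be)$. Since
\[
h(\rho)-h(\br)=r+g(1-\chi)\be,\qquad \nabla\varphi=\chi\nabla\be+\chi'\be e_d,
\]
the quantities $\rho,J,\cC$ are smooth functions of $(z,\be,\bw)$ which do not depend on $\be$ for $z\ge-b/2$. Put $\beta=\br/(\rho J)$ and $f_0=\br\chi'\be/(1+\chi'\be)$. On $\Sigma$ we have $\beta\pi\cN=\rs re_d+r\mathbf f(\bw)$, where $\mathbf f$ is smooth and $\mathbf f(0)=0$. Multiplying the momentum equation by $\beta$, we obtain
\begin{equation}\label{lin}
\begin{cases}
\p_tq+h'(\br)\dv(\br u)=G^1&\text{in }\Omega\\
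\br\p_tu+\br\nabla q-\dv(S+G^5)=G^2,\quad S=\bS[\nabla u+G^4]&\text{in }\Omega\\
\p_t\eta=u_d+G^3,\quad (S+G^5)e_d=\rs(q-g\eta)e_d&\text{on }\Sigma\\
u=0&\text{on }\Sigma_b,
\end{cases}
\end{equation}
where $G^3=-u_h\cdot D\eta$, $G^4=\nabla_\cA u-\nabla u$ and
\begin{align*}
G^1&=-v\cdot\nabla q-P'(\rho)\dv_\cA u+P'(\br)\dv u,\\
G^2&=-S\cC\nabla\beta-\br v\cdot\nabla u+\br J^{-1}\p_zq\nabla\varphi+\p_z(r\mathbf f-rf_0e_d),\\
G^5&=\beta S\cC-S-(r\mathbf f-rf_0e_d)\otimes e_d .
\end{align*}
By \eqref{b1} and \eqref{b2},
\begin{equation}\label{Gtop}
\|(G^1,G^2,G^4)\|_{m-1}+\|G^5\|_m+|G^3|_{m-1}\ls\sqrt{\cE\cD}.
\end{equation}

We need to know where the undissipated factor $\be$ occurs. Call a term \emph{deep} if it has the form $F(z,\be)y$, where $y$ is a component of $(u,\nabla u,S,\bw)$ and $F$ is smooth, with $F(z,0)=0$ and $F=0$ for $z\ge-b/2$. Let $*$ denote bilinear expressions whose coefficients are smooth in $(z,\be,\bw)$. Taylor expansion in $\bw$ shows that, up to finitely many deep terms,
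\begin{equation}\label{struct}
\begin{gathered}
G^1=\bw*\nabla u+v*\nabla q,\qquad G^4=\bw*\nabla u,\qquad G^5=\bw*(S,r),\\
G^2=(\bw,\nabla\bw)*(S,r)+\bw*(\nabla r,\bw)+v*\nabla u .
\end{gathered}
\end{equation}
The function $f_0$ was inserted so that $f_0\p_zr$ cancels in $G^2$.

Conservation of mass reads $\p_t\int\rho J\,dz+D\cdot\int\rho Ju_h\,dz=0$. It gives
\begin{equation}\label{G0}
G^0:=\int_{-b}^0\frac{G^1}{h'(\br)}dz+\rs G^3=-\p_t\Theta-D\cdot G^6,
\end{equation}
where
\[
G^6=\int_{-b}^0(\rho J-\br)u_h\,dz,\qquad \Theta=\int_{-b}^0\Big(\rho J-\br-\frac q{h'(\br)}-\p_z(\br\varphi)\Big)dz .
\]
The last integrand vanishes to second order in $(q-g\varphi,\p_z\varphi)$. So, up to deep terms, the two integrands are $\bw*u$ and $\bw*\bw+F_0(z,\be)$, where $D(F_0(z,\be))$ is deep.

\subsection{The highest order equations}
Let $\p^\alpha$ be a horizontal derivative of order $m$, and set
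\begin{gather*}
(U,Q,\zeta)=\p^\alpha(u,q,\eta),\qquad R=Q/P'(\rho),\qquad Z=\p^\alpha\nabla_\cA u,\\
\tilde U=U-\p^\alpha\varphi\,\p_d^\cA u,\qquad \bT=(\bS[Z]-\rho QI)\cC+[\p^\alpha,S,\cC].
\end{gather*}

\begin{lem}
It holds that
\begin{align}
&Z=\nabla_\cA U+O_\Omega(\sqrt\cE\cB)=\nabla_\cA\tilde U+O_\Omega(\cD),\label{h0}\\
&\tr Z=-\Dt R+gU_d/P'(\rho)+O_\Omega(\cB^2),\label{h1}\\
&\dv\bT=\rho J(\Dt U+gRe_d)+O_\Omega(\sqrt{\cE\cD}),\label{h2}\\
&\bT e_d=-g\rho\zeta\cN-(S-\pi I)\p^\alpha\cN+O_{1/2}(\sqrt\cE\cB)\quad\text{on }\Sigma,\label{h3}\\
&\Dt\zeta=U\cdot\cN-[\p^\alpha,u_h,D\eta]=U\cdot\cN+O_{1/2}(\sqrt\cE\cB).\label{h4}
\end{align}
\end{lem}

\begin{proof}
The first part of \eqref{h0}, and \eqref{h1} and \eqref{h4}, follow from \eqref{sys} and \eqref{p1}. Next, the Leibniz rule and \eqref{p2} give
\[
\p^\alpha\p_i^\cA u=\p_i^\cA U-\p_i^\cA\p^\alpha\varphi\,\p_d^\cA u+O_\Omega(\cD).
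\]
Here the higher norm in \eqref{p2} is placed on $\nabla\varphi/J$ if $d=2$, and on $\p_zu$ if $d=3$. Since $\|\p^\alpha\varphi\|_{L^3}\|\nabla\p_d^\cA u\|_{L^6}\ls\cB^2$, this completes \eqref{h0}.

For \eqref{h2}, write $\bT=\p^\alpha(S\cC)-S\p^\alpha\cC-\rho Q\cC$. As $\p_j\cC_{ij}=0$, we have $\|\dv(S\p^\alpha\cC)\|_0\ls\|\nabla S\|_{L^\infty}\sqrt\cE$. Now apply $\p^\alpha$ to the momentum equation, and use \eqref{p1} and $P'(\rho)\nabla_\cA\rho=\rho(\nabla_\cA q-ge_d)$.

On $\Sigma$, $\pi$ is a function of $r$ with derivative $\rho$. Hence $\p^\alpha\pi=\rho(Q-g\zeta)+O_{1/2}(\cB^2)$, and \eqref{h3} follows by differentiating $S\cN=\pi\cN$.
\end{proof}

\section{Estimates in perturbed linear form}\label{s:lin}

\subsection{Estimates at a fixed frequency}
We take the Fourier transform of \eqref{lin}, and drop the hats in this subsection. The momentum equation and the stress condition become
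\begin{equation}\label{weak}
(\br\p_tu,\psi)+p(\psi)=\ell(\psi)\qquad\text{whenever }\psi(-b)=0,
\end{equation}
where
\[
p(\psi)=-(q,\dv(\br\psi))+\rs g\eta\overline{\psi_d(0)},\qquad \ell(\psi)=(G^2,\psi)-(S+G^5,\nabla\psi).
\]
Let $\|\cdot\|_*$ be the norm dual to $\|\cdot\|_\xi$. Set $\lambda=k^2\jx^{-3}$ and
\begin{gather*}
\fe=(\br u,u)+(q/h'(\br),q)+\rs g|\eta|^2,\qquad \fb^2=\|u\|^2+\|r\|^2+\lambda|\eta|^2,\\
\fd=a(u)+\fb^2,\qquad \fn=\jx^{-1}\big(a(u)^{1/2}+\|G^1\|+|G^3|\big).
\end{gather*}
Note that $\lambda\fe\ls\fb^2\ls\fe$.

\begin{lem}\label{obs}
There is a Hermitian form $\cI$ in $(q,u,\eta)$ such that
\[
|\cI|\ls\fb^2,\qquad \frac d{dt}\cI+\fb^2\le C(\|\ell\|_*^2+\fn^2).
\]
\end{lem}

\begin{proof}
We first claim that
\begin{equation}\label{pn}
\|p\|_*\sim\|r\|+\sqrt\lambda|\eta|.
\end{equation}
The upper bound follows from $p(\psi)=-(r,\dv(\br\psi))+g\eta(\br\nabla e^{kz},\psi)$. For the lower bound, take $\br\psi=(i\xi k^{-2}\phi',\phi)$ with $\phi=\chi(\jx z)$. Then $p(\psi)=g\eta$ and $\|\psi\|_\xi\ls\lambda^{-1/2}$. Next solve $f''-k^2f=r$ with $f'(-b)=f(0)=0$, and take
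\[
\br\psi=\nabla f-(i\xi\phi',k^2\phi),\qquad \phi=f(-b)(z+b)e^{-\jx(z+b)}.
\]
Then $\psi(-b)=0$, $\dv(\br\psi)=r$ and $\|\psi\|_\xi\ls\|r\|$. This proves \eqref{pn}.

Let $\psi_p$ be the Riesz representative of $p$, and $\cI_1=\re(\br u,\psi_p)$. By Lemma \ref{korn}(2),
$\|\p_t\psi_p\|\ls\jx^{-1}(\|\p_tq\|+|\p_t\eta|)\ls\|u\|+\fn$. Thus \eqref{weak} gives
\begin{equation}\label{I1}
\frac d{dt}\cI_1+\frac12\|p\|_*^2\le C(\|\ell\|_*^2+\|u\|^2+\fn^2).
\end{equation}
If $d=3$ or $k\le k_0$, then $\|u\|\ls\fn$ and we are done.

Let $d=2$ and $k>k_0$. Fix a real $\phi\in C_c^\infty(-b,0)$ with $\int e^y\phi\,dy=1/2$, and define
\[
\psi=k^{1/2}\big(i\sgn\xi\,\phi'(kz),\phi(kz)\big),\qquad A_1=(u,\psi),\qquad A_2=k^{-1/2}\big(q/P'(\br),\phi(kz)\big).
\]
Since $\dv\psi=0$, we have $p(\psi/\br)=0$, and so $|\p_tA_1|\ls k\|\ell\|_*$. Also $|A_2|\ls k^{-1}\|p\|_*$. Decompose $u$ as in Lemma \ref{korn}(1) and use the first equation of \eqref{lin}. We find that $\|u\|+\fn\sim|\mathsf c|k^{-1/2}+\fn$ and
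\[
A_1=\mathsf ck^{-1/2}+O(\fn),\qquad \p_tA_2=-\mathsf ck^{-1/2}+O(\fn+k^{-1}\|u\|).
\]
For $k_0$ large, it follows that
\[
\frac d{dt}\re(A_1\bar A_2)+c\|u\|^2\le C(\|\ell\|_*\|p\|_*+\fn^2).
\]
We conclude by adding a large multiple of this inequality to \eqref{I1}.
\end{proof}

Let $[G]_*$ be the norm of $\psi\mapsto(G^2,\psi)-(G^5,\nabla\psi)$ with respect to $[\psi]$. With $I_n=[n,n+1]\cap[0,T]$, put
\begin{gather*}
\fg=[G]_*+\|G^1\|+\|G^4\|+\jx^{1/2}|G^3|+\mathbf 1_{k\le1}(|G^6|+k|\Theta|),\\
\delta_n^2=\int_{I_n}(\fd+\|S\|^2)\,dt,\qquad \gamma_n^2=\int_{I_n}\fg^2dt,\qquad \fe_*=\fe(0)^{1/2}+\mathbf 1_{k\le1}|\Theta(0)|.
\end{gather*}

\begin{prop}\label{kernel}
It holds that
\begin{equation}\label{ker}
\delta_n+\sup_{I_n}\fb\ls\big(e^{-cn}+\sqrt\lambda e^{-c\lambda n}\big)\fe_*+\sum_{j=0}^n\big(e^{-c(n-j)}+\lambda e^{-c\lambda(n-j)}\big)\gamma_j .
\end{equation}
\end{prop}

\begin{proof}
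\textbf{Step 1: Reduction.} Write $X=(q,u,\eta)$ and $X_0=(g,0,1)$. For $k\le1$, replace $X$ by $X+c_1\Theta X_0$, where $c_1^{-1}=\rs+g\int dz/h'(\br)$. The new sources differ from the old ones by multiples of $\p_t\Theta$ and $\xi\Theta$. These are $O(\fg)$ by \eqref{G0}, and the new $G^0$ equals $-i\xi\cdot G^6$. The change in $\fb$ is $O(k|\Theta|)$. On $I_n$ this is $O(\gamma_{n-1}+\gamma_n)$, or $O(\fe_*+\gamma_0)$ if $n=0$. We may therefore regard the sources as given, with $|G^0|\ls k\fg$ for $k\le1$.

\textbf{Step 2: Two differential inequalities.} Take $\psi=u$ in \eqref{weak} and use the equations for $q$ and $\eta$. This gives $\frac12\fe'+a(u)\ls\fg\sqrt\fd$. For $k\le1$ we have used the bound on $G^0$ and $\|q-g\eta\|\ls\fb$. By Lemma \ref{obs}, for large $N$,
\begin{equation}\label{slow}
(N\fe+\cI)'+c\,\fd\le C\fg^2,\qquad N\fe+\cI\sim\fe .
\end{equation}

Define $\sigma$ as follows. If $k\le1$, it is the $\fe$-inner product of $X$ with $X_0/\fe(X_0)^{1/2}$. If $k>1$, it is $\sqrt{\rs g}\,\big(\eta+(q/P'(\br),e^{kz})\big)$. For a large constant $C_1$,
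\begin{equation}\label{sig}
|\sigma'|\ls\sqrt\lambda(\sqrt\fd+\fg),\qquad \fe-|\sigma|^2+C_1\lambda|\sigma|^2\sim\fb^2 .
\end{equation}
Indeed, for $k\le1$, $\sigma'$ is a multiple of $G^0-i\xi\cdot\int\br u_h\,dz$, and $\fe-|\sigma|^2$ is the squared distance from $X$ to $\mathbb CX_0$. For $k>1$, use \eqref{id} and $\|e^{kz}\|+\|\nabla\mathsf w\|\ls\sqrt\lambda$. It follows that $\fe_1=N(\fe-|\sigma|^2+C_1\lambda|\sigma|^2)+\cI$ satisfies
\begin{equation}\label{fast}
\fe_1'+c\,\fd\le C(\fg^2+\lambda|\sigma|^2),\qquad \fe_1\sim\fb^2 .
\end{equation}

\textbf{Step 3: Superposition.} At fixed $\xi$ the linear problem is uniquely solvable by Galerkin's method. We may thus treat the data, and the sources on each $I_j$, separately. For the data, \eqref{slow} gives $|\sigma|\ls e^{-c\lambda t}\fe_*$, and \eqref{fast} yields the first term of \eqref{ker}.

Now take zero data and sources supported in $[0,1]$. By \eqref{fast} and time translation, it suffices to prove
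\begin{equation}\label{pulse}
|\sigma(t)|\ls\sqrt\lambda\,e^{-c\lambda t}\gamma_0 .
\end{equation}
Let $t_*=\epsilon/\lambda$, with $\epsilon$ a small constant. If $t_*\le2$, then \eqref{pulse} follows from \eqref{slow}. Otherwise let $\sigma_*=\sup_{[0,t_*]}|\sigma|$. Using \eqref{fast} on unit intervals, we get $\int_0^{t_*}\sqrt\fd\ls\gamma_0+t_*\sqrt\lambda\sigma_*$. Then \eqref{sig} gives $\sigma_*\ls\sqrt\lambda\gamma_0+\epsilon\sigma_*$, and so $\sigma_*\ls\sqrt\lambda\gamma_0$. By \eqref{fast} again, $\fb(t_*)\ls(e^{-ct_*}+\lambda)\gamma_0$. Hence $\fe(t_*)\ls\lambda\gamma_0^2$, and \eqref{slow} proves \eqref{pulse} for $t\ge t_*$ as well.
\end{proof}

\subsection{Time integrability and decay}

\begin{prop}\label{L1}
On $\Sigma$ it holds that
\begin{equation}\label{int}
\int_0^T\big|\p_1u_1-\p_t|D|\eta\big|_\bA dt\ls\cX\quad(d=2),\qquad \int_0^T|Du|_\bA\,dt\ls\cX\quad(d=3).
\end{equation}
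Moreover,
\begin{equation}\label{dec}
\|u\|_0+\|r\|_0+|D\eta|_{-3/2}\ls(1+t)^{-1/2}\cX .
\end{equation}
\end{prop}

\begin{proof}
Let $\omega=k\jx^{-1/2}$ and $y_n=\int\omega\delta_n\,d\xi$. Put $B_0=\cX$ and $B_n^2=\int_{I_{n-1}\cup I_n}\cD$ for $n\ge1$. Then $\sum B_n^2\ls\cX^2$ and $y_n+\int\delta_nd\xi\ls B_n$. Since $\omega\lambda^{-1/2}=\jx$, summing \eqref{ker} gives
\begin{equation}\label{sum}
\sum_ny_n\ls\cX+\sum_n\int\omega\gamma_n\,d\xi .
\end{equation}
We claim that
\begin{equation}\label{claim}
\int\omega\gamma_n\,d\xi\ls B_n^2+\cX y_n .
\end{equation}

\emph{Deep terms.} By Lemma \ref{korn}(2), a deep term $Fy$ contributes at most $C\|\widehat{Fy}\|$ to $\fg$, and the norm of $\hat y$ in $L^2(I_n\times(-b,-b/2))$ is $O(\delta_n)$. Let $F_n(\xi)$ be the supremum of $|\hat F|$ over $t\in I_n$ and $z$. For $z\le-b/2$, all Sobolev norms of $\be$ are $O(\sqrt\cE)$, and those of $\nabla\be$ and $\p_t\be$ are $O(\cB)$. Hence $\int F_n\,d\xi\ls\cX$ and $\int kF_n\,d\xi\ls B_n$. Since $\omega(\xi)\le\omega(\xi')+C|\xi-\xi'|$, the convolution of $F_n$ and $\delta_n$ obeys \eqref{claim}.

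\emph{Other bulk terms.} By Lemma \ref{korn}(2), $[G]_*\ls\jx^{2-d}\|\hat G^2\|+\jx^{3-d}\|\hat G^5\|$. By the Cauchy--Schwarz inequality in $\xi$, it suffices to bound the following norms in $L^2(I_n)$. Let $\mathcal L=\|(u,\bw)\|_{9/4}+|D\eta|_{7/4}$. The terms displayed in \eqref{struct} satisfy
\[
\|(G^1,G^4)\|_2+\|G^2\|_{5/4}+\|G^5\|_{9/4}\ls\mathcal L\sqrt\cD,
\]
and so do the $L^2$ norms of the terms $\bw*(u,\bw)$ in $G^6$ and $\Theta$. Interpolation in time between \eqref{b1} and \eqref{b2} gives $\sup_{I_n}\mathcal L\ls B_n$. So these terms contribute $O(B_n^2)$.

\emph{The term $G^3$.} If $d=2$, it suffices to note that $|G^3|_{7/4}\ls\mathcal L\sqrt\cD$. If $d=3$, we need
\[
|G^3|_{17/8}\ls\mathcal L\sqrt\cD+\|u\|_{L^\infty(\Sigma)}|D\eta|_{17/8}\ls\mathcal L\sqrt\cD+(|u|_0|Du|_\bA)^{1/2}(\mathcal L\cX)^{1/2}.
\]
In this case $k|\hat u(0)|\ls\omega\sqrt\fd$, so the $L^2(I_n)$ norm of $|Du|_\bA$ is $O(y_n)$. The contribution is thus $O(B_n^2+B_n\sqrt{\cX y_n})$. This proves \eqref{claim}.

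By \eqref{sum} and \eqref{claim}, $\sum_n\int\omega(\delta_n+\gamma_n)d\xi\ls\cX$. This gives \eqref{int} for $d=3$. If $d=2$, Lemma \ref{korn}(1) shows that $|i\xi\hat u_1(0)-k\hat u_2(0)|\ls\omega\sqrt\fd$. Then \eqref{int} follows from $u_2=\p_t\eta-G^3$.

For the decay, let $\Delta_n=\|\delta_n\|_{L^2_\xi}+\sup_{I_n}\|\fb\|_{L^2_\xi}$, and write $\Delta_n=\theta_n\cX$ with $\theta_n\ls1$. The terms that are not deep contribute to $\|\fg\|_{L^2_\xi}$ at most
\[
C\|(u,\bw)\|_{19/12}\big(\|(u,r,S)\|_1+\|\bw\|_0\big).
\]
We interpolate with $\|(u,r,S)\|_3$ and $|D\eta|_{5/2}$. The first factor is $O(\theta_n^{17/48}\cX)$ in $L^\infty(I_n)$, and the second is $O(\theta_n^{2/3}\cX)$ in $L^2(I_n)$. The deep terms have coefficients bounded by $C(|\eta|_0|D\eta|_{-3/2})^{1/2}\ls\theta_n^{1/2}\cX$. Therefore $\|\gamma_n\|_{L^2_\xi}\ls\theta_n^{49/48}\cX^2$, and \eqref{ker} gives
\[
\theta_n\ls(1+n)^{-1/2}+\cX\sum_{j\le n}(1+n-j)^{-1}\theta_j^{49/48}.
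\]
Since $\cX$ is small, induction yields $\theta_n\ls(1+n)^{-1/2}$, which is \eqref{dec}.
\end{proof}

\section{Energy evolution of the free boundary}\label{s:eta}

Let $D^m\eta$ denote the vector $(\p^\alpha\eta)_{|\alpha|=m}$.

\begin{prop}\label{good}
There is a function $\cG$ on $[0,T]\times\Sigma$ with $|\cG-\Lambda^{1/2}D^m\eta|_0\ls\cB_0$ and
\begin{equation}\label{Geq}
\Dt\cG+\frac{g\rs}{2\mu}\Lambda^{-1}\cG=(\dv_\cA u)\cG+\mathcal R+O_0(\cD)+O_1(\sqrt\cD).
\end{equation}
Here $\mathcal R=-(m+\frac32)\p_1u_1\,\cG$ if $d=2$, and $\mathcal R=O_0(|Du|_\bA\sqrt\cE)$ if $d=3$.
\end{prop}

\begin{proof}
For functions on $\Sigma$, write $f_1\equiv f_2$ if
\[
f_1-f_2=\Dt O_{1/2}(\cB_0)+O_{1/2}(\cD)+O_{3/2}(\sqrt\cD).
\]
Let $\cT$ be any operator as in Lemma \ref{trace}. By that lemma,
\begin{equation}\label{rules}
\cT\Dt O_\Omega(\cB_0)\equiv\cT O_\Omega(\cD)\equiv\Lambda^{-1}\cT O_\Omega(\sqrt\cD)\equiv\cT\big(|\nabla\varphi|\,O_\Omega(\sqrt\cD)\big)\equiv0 .
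\end{equation}
For the last relation, note that $|\nabla\varphi|\ls\cB$ for $z\ge-b/2$, while $\cT$ is smoothing on $z\le-b/2$.

\textbf{Step 1: $Z$ is a material derivative up to dissipation.} We claim that
\begin{equation}\label{M}
Z=\Dt M+O_\Omega(\sqrt\cD),\qquad \|M\|_0\ls\cB_0 .
\end{equation}
If $d=3$, take $M=0$. If $d=2$, the symmetric trace-free part of $Z$ is controlled by $\|S\|_m$, and the trace is given by \eqref{h1}. By Lemma \ref{half}, $\curl_\cA U=\cH\Dt R+O_\Omega(\sqrt\cD)$. Since $\nabla R=\p_1O_\Omega(\cB)+O_\Omega(\cB)$, \eqref{c2} gives $[\cH,\Dt]R=O_\Omega(\cB)$. This proves \eqref{M}.

If $|c|\ls1$ and $|\Dt c|\ls\cB$, then $cZ=\Dt(cM)+c\,O_\Omega(\sqrt\cD)+O_\Omega(\cD)$. Hence
\begin{equation}\label{cZ}
\Lambda^{-1}\cT(cZ)\equiv0,\qquad\text{and}\qquad \cT(cZ)\equiv0\ \text{ if also }|c|\ls|\nabla\varphi| .
\end{equation}
Every $\cT$ is a sum of operators $\Lambda^{-1}\cT'\p_i$ with $i<d$. By \eqref{h0}, $\p_i(U_d/P'(\rho))$ has the form $cZ+O_\Omega(\cB)$. So \eqref{h1}, \eqref{rules} and \eqref{cZ} give $\cT\tr Z\equiv0$.

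\textbf{Step 2: The normal velocity.} Let $Y=(\tilde U_h,\tilde U\cdot\cN)$, which vanishes on $\Sigma_b$. We have $\|\,|\nabla D\varphi|\,\tilde U\|_0\ls\cD$, using $L^\infty\times L^2$ if $d=2$ and $L^4\times L^4$ if $d=3$. Thus, by \eqref{h0},
\[
\nabla Y=Z+c(\nabla\varphi)Z+O_\Omega(\cD),\qquad c(0)=0.
\]
Let $\theta(\xi)$ be smooth and radial, with $\theta=0$ for $k\le1$ and $\theta=1$ for $k\ge2$. Define $\cT_0$ by $\widehat{\cT_0F}=\theta\,(\hat F,\nabla\mathsf w)$. Clearly $(1-\theta(D))Y_d|_\Sigma\equiv0$. By \eqref{id} and Step 1,
\[
\mu\,\tilde U\cdot\cN\equiv\cT_0\bS[Z]\equiv\cT_0\bT .
\]
The second relation uses \eqref{rules} and the identity $\cT_0(\rho QI)=0$, which holds because $\dv\mathsf w=0$.

We integrate by parts in $\cT_0\bT$. The bulk term has the form $\Lambda^{-1}\cT\dv\bT$, and is $\equiv0$ by \eqref{h2} and \eqref{rules}. The term on $\Sigma_b$ carries the factor $e^{-bk}$, so it is $O_{3/2}(\sqrt\cD)$. The term on $\Sigma$ is $\frac12\theta(D)|D|^{-1}\bT_{dd}$. Since $(S-\pi I)\cN=0$ on $\Sigma$,
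\[
e_d\cdot(S-\pi I)\p^\alpha\cN=\p^\alpha\cN\cdot(S-\pi I)(D\eta,0)=O_{-1/2}(\cD).
\]
Also $(\rho-\rs)\zeta=O_0(\cD)$. Therefore \eqref{h3} gives
\begin{equation}\label{normal}
\tilde U\cdot\cN\equiv-\frac{g\rs}{2\mu}\Lambda^{-1}\zeta .
\end{equation}

\textbf{Step 3: The kinematic condition.} On $\Sigma$ we have $\p_d^\cA u\cdot\cN=\dv_\cA u-D\cdot u_h$. The terms $D^ju_h\,D^{m+1-j}\eta$ with $2\le j\le m-1$ in \eqref{h4} are $O_{1/2}(\cD)$; for $d=3$ this uses $\|u\|_{m+1}\ls\sqrt\cD$. So \eqref{h4} and \eqref{normal} give
\[
\Dt D^m\eta+(\Gamma-\dv_\cA u)D^m\eta+\frac{g\rs}{2\mu}\Lambda^{-1}D^m\eta\equiv0 .
\]
The matrix $\Gamma$ is linear in $Du_h$, and $\Gamma=(m+1)\p_1u_1$ if $d=2$.

Move the term $\Dt O_{1/2}(\cB_0)$ to the left. We obtain $\mathcal K=D^m\eta+O_{1/2}(\cB_0)$ which solves the same equation with right side $O_{1/2}(\cD)+O_{3/2}(\sqrt\cD)$. Put $\cG=\Lambda^{1/2}\mathcal K$. Since $|\mathcal K|_0\ls\cB$, \eqref{c1} and \eqref{c3} yield \eqref{Geq}.
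\end{proof}

\begin{lem}\label{nf}
If $f$, $Df$ and $\p_tf$ are $O(\cB)$ in $L^\infty(\Sigma)$, then for $t\le T$,
\[
\Big|\int_0^t\!\!\int_\Sigma\p_tf\,|\cG|^2\Big|+\Big|\int_0^t\!\!\int_\Sigma\p_tf\,|\Lambda^{1/2}D^m\eta|^2\Big|\ls\cX^3 .
\]
\end{lem}

\begin{proof}
We have $|\cG|_0\ls\sqrt\cE$, and $|\Dt\cG|_0\ls\cD+\sqrt\cD$ by \eqref{Geq}. Hence
\[
\int_\Sigma\p_tf|\cG|^2-\frac d{dt}\int_\Sigma f|\cG|^2=-\int_\Sigma\big(D\cdot(fu_h)|\cG|^2+2f\cG\cdot\Dt\cG\big)=O(\sqrt\cE\cD).
\]
This bounds the first integral. The second differs from it by $O(\int\cB\cB_0\sqrt\cE\,dt)$.
\end{proof}

\begin{prop}\label{eta}
It holds that
\[
\sup_{[0,T]}|D^m\eta|_{1/2}^2+\int_0^T|D^m\eta|_0^2\ls\cE(0)+\cX^3+\cX\sup_{[0,T]}\cB_0+\cX\Big(\int_0^T\cB_0^2\Big)^{1/2}.
\]
\end{prop}

\begin{proof}
Multiply \eqref{Geq} by $\cG$ and integrate. Since $|\cG|_{-1}\ls\cB_0$, the two error terms contribute $O(\sqrt\cE\cD+\sqrt\cD\cB_0)$ at each time.

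With $f=\log(\rho/\rs)$, we have $\dv_\cA u=-\p_tf+O(\cB^2)$ on $\Sigma$, and Lemma \ref{nf} applies. There remain $\mathcal R$ and the transport term. If $d=3$, they contribute $O(\cX^3)$ by \eqref{int}. If $d=2$, they give a multiple of $\iint\p_1u_1\,\cG^2$. This is $O(\cX^3)$ by \eqref{int} and Lemma \ref{nf} with $f=|D|\eta$. Finally we replace $\cG$ by $\Lambda^{1/2}D^m\eta$, with an error $O_0(\cB_0)$.
\end{proof}

\section{Tangential energy evolution}\label{s:tan}

\begin{prop}\label{tan}
It holds that
\begin{multline}\label{tang}
\sup_{[0,T]}\big(\|(q,u)\|_{0,m}^2+|\eta|_m^2\big)\\
+\int_0^T\big(\|(S,u,r)\|_{0,m}^2+\kappa\|u\|_{1,m}^2+|D\eta|_{m-3/2}^2\big)\ls\cE(0)+\cX^3 .
\end{multline}
\end{prop}

\begin{proof}
\textbf{Step 1: Basic energy.} Let $\bar P(y)=P(h^{-1}(-gy))$ and $W=\rho q-P(\rho)+\bar P(z+\varphi)$. Then $W\sim q^2$. In Eulerian coordinates,
\[
\p_tW+\dv(Wu)=\rho u\cdot\nabla q-\dv\big((P-\bar P)u\big).
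\]
Adding the balance of kinetic energy, we get
\begin{equation}\label{basic}
\frac d{dt}\Big(\int_\Omega J\Big(\frac\rho2|u|^2+W\Big)+\int_\Sigma\int_0^\eta(p_{atm}-\bar P(y))\,dy\Big)+a_\cA(u)=0 .
\end{equation}
This energy is comparable to $\|(q,u)\|_0^2+|\eta|_0^2$.

\textbf{Step 2: Highest order energy.} Multiply \eqref{h2} by $U$ and integrate by parts. Moving one horizontal derivative off $U$ and using \eqref{p1}, we get $\int[\p^\alpha,S,\cC]:\nabla U=O(\sqrt\cE\cD)$. By \eqref{h0}, $\|\bS[\nabla_\cA U]\|_0\ls\sqrt\cD$, and hence
\[
\int_\Omega J\,\bS[Z]:\nabla_\cA U=\int_\Omega JZ:\bS[\nabla_\cA U]=a_\cA(U)+O(\sqrt\cE\cD).
\]
We treat $\int\rho JQ\dv_\cA U$ by \eqref{h0} and \eqref{h1}; the two terms $g\rho JRU_d$ cancel. On $\Sigma$ we use \eqref{h3}, \eqref{h4} and $|U|_{-1/2}+|\zeta|_0\ls\cB$. The result is
\begin{equation}\label{top}
\frac12\frac d{dt}\Big(\int_\Omega\rho J\big(|U|^2+P'(\rho)R^2\big)+\int_\Sigma g\rho\zeta^2\Big)+a_\cA(U)=-\mathcal J+O(\sqrt\cE\cD),
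\end{equation}
where $\mathcal J=\int_\Sigma(S-\pi I)\p^\alpha\cN\cdot U$. If $d=3$, then $|\mathcal J|\ls\cB\sqrt\cE\,|U|_{1/2}\ls\sqrt\cE\cD$.

\textbf{Step 3: The boundary term for $d=2$.} On $\Sigma$ the symmetric matrix $S-\pi I$ annihilates $\cN$. It therefore equals its trace $2\kappa\dv_\cA u-2\pi$ times $\tau\otimes\tau/|\tau|^2$. Also $\tau\cdot\p^\alpha\cN=-\p_1\zeta$ and $\kappa|U|_{1/2}\ls\sqrt\cD$. Put $f=2\pi/|\tau|^2$, so that $|f|_{5/2}+|\p_tf|_{3/2}\ls\cB$. Up to errors $O(\sqrt\cE\cD)$,
\begin{align*}
\mathcal J&=\int_\Sigma f\,\p_1\zeta\;U\cdot\tau=\int_\Sigma f\,\p_1\zeta\;\cH\Dt\zeta=-\int_\Sigma f\,\Lambda^{1/2}\zeta\;\Lambda^{1/2}\Dt\zeta\\
&=-\frac12\frac d{dt}\int_\Sigma f|\Lambda^{1/2}\zeta|^2+\frac12\int_\Sigma\p_tf\,|\Lambda^{1/2}\zeta|^2 .
\end{align*}
The second equality uses Lemma \ref{half} and \eqref{h4}. The third uses \eqref{c4} and $|\Dt\zeta|_{-1/2}\ls\cB$. The fourth uses \eqref{c1}. By Lemma \ref{nf}, $\int_0^t\mathcal J=O(\cX^3)$.

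Now \eqref{basic}, \eqref{top}, \eqref{aA} and \eqref{h0} bound the supremum in \eqref{tang}, and also the integral of $\|S\|_{0,m}^2+\kappa\|u\|_{1,m}^2$.

\textbf{Step 4: The remaining dissipation.} By Lemma \ref{korn}(2) and \eqref{Gtop},
\begin{equation}\label{ln}
\int\jx^{2m}(\|\ell\|_*^2+\fn^2)\,d\xi\ls\|S\|_{0,m}^2+\kappa\|u\|_{1,m}^2+\cE\cD .
\end{equation}
Multiply the inequality of Lemma \ref{obs} by $\jx^{2m}$, and integrate in $\xi$ and $t$. This completes \eqref{tang}.
\end{proof}

\section{Full energy-dissipation estimates}\label{s:full}

Call a number $A\ge0$ \emph{negligible} if $A\le\varepsilon\cX^2+C_\varepsilon(\cE(0)+\cX^3)$ for every $\varepsilon>0$. If $A$ is negligible, so is $A^\theta\cX^{2-2\theta}$ for $0<\theta\le1$. A function of $t$ is negligible in $L^2$ or $L^\infty$ if its squared norm there is negligible. By \eqref{tang} and interpolation, $\cB_1$ is negligible in both senses.

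\subsection{Highest order temporal derivatives}

\begin{lem}\label{time}
Let $l=\lfloor m/2\rfloor$ and $V=\p_t^lu$. If $m$ is even, $\sup\|V\|_0^2+\int a_\cA(V)$ is negligible. If $m$ is odd, $\sup a_\cA(V)+\int\|\p_tV\|_0^2$ is negligible.
\end{lem}

\begin{proof}
Write $S\cC=\bB\nabla u$, where the tensor $\bB=\bB(\nabla\Phi)$ is symmetric. For $\psi$ vanishing on $\Sigma_b$,
\[
\int_\Omega\rho J(\Dt u+ge_d)\cdot\psi+\int_\Omega(\bB\nabla u-\pi\cC):\nabla\psi=0 .
\]
Differentiating $l$ times in $t$ gives
\[
\int_\Omega\rho J\p_tV\cdot\psi+\int_\Omega\bB\nabla V:\nabla\psi=\int_\Omega F_1\cdot\psi+\int_\Omega F_2:\nabla\psi,
\]
with
\[
F_1=-[\p_t^l,\rho J]\p_tu-\p_t^l\big(\rho J(v\cdot\nabla u+ge_d)\big),\qquad F_2=\p_t^l(\pi\cC)-[\p_t^l,\bB]\nabla u .
\]
By \eqref{b2} and its lower order version, $\|F_2\|_0\ls\cB_1$ and $\|F_1\|_0\ls\cB_1+\sqrt{\cE\cD}$. For even $m$ we have also used $\|\p_t^lv\|_0\ls\|V\|_1+\cB$.

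If $m$ is even, the choice $\psi=V$ proves the claim. If $m$ is odd, then $\|\p_tF_2\|_0\ls\cB$, and $\psi=\p_tV$ gives
\[
\frac d{dt}\Big(\frac12a_\cA(V)-\int_\Omega F_2:\nabla V\Big)+c\|\p_tV\|_0^2\le C\big(\|F_1\|_0^2+\cB\|V\|_1\big).
\]
Since $\|V\|_1^2\ls\|V\|_0\|V\|_2\ls\cB_1\sqrt\cD$, the integral of the right side is negligible. So is $\sup|\int F_2:\nabla V|\ls\cX\sup\cB_1$.
\end{proof}

\subsection{Elliptic regularity}

\begin{prop}\label{full}
The function $\cB_0$ is negligible in $L^2$ and in $L^\infty$. The norms $\|S\|_m$, $\sqrt\kappa\|u\|_{m+1}$ and $\|\p_t^ju\|_{m+1-2j}$, $2\le2j\le m+1$, are negligible in $L^2$.
\end{prop}

\begin{proof}
\textbf{Step 1: The velocity.} We treat two cases together. In the first, $n=m$, $j\ge0$ and the time norm is $L^\infty$. In the second, $n=m+1$, $j\ge1$ and the time norm is $L^2$. For $2j+2\le n$, the momentum equation shows that
\begin{equation}\label{rec}
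\|\br\p_t^{j+1}u-L\p_t^ju\|_{n-2j-2}\quad\text{is negligible}.
\end{equation}
Indeed, it is $O(\cB_1)$ in the first case and $O(\cB_1+\sqrt{\cE\cD})$ in the second.

For the smallest $j$, the tangential norm $\|\p_t^ju\|_{0,n-2j}$ is negligible. In the first case this is \eqref{tang}. In the second, take $\psi=\p_t\hat u$ in \eqref{weak} to get
\[
\|\p_tu\|_{0,m-1}^2\ls\Big(\int\jx^{2m}(\|\ell\|_*^2+\|p\|_*^2)\,d\xi\Big)^{1/2}\|\p_tu\|_{m-1},
\]
and use \eqref{pn}, \eqref{ln} and \eqref{tang}. By \eqref{rec} and \eqref{e1}, induction on increasing $j$ shows that $\|\p_t^ju\|_{0,n-2j}$ is negligible whenever $2j<n$.

For $j=\lfloor n/2\rfloor$, the full norm $\|\p_t^ju\|_{n-2j}$ is negligible by Lemma \ref{time}. If $n$ is odd, we use here that $\|V\|_1^2\ls a_\cA(V)+\|V\|_{0,1}^2$. By \eqref{rec} and \eqref{e2}, induction on decreasing $j$ gives the same for all $j$. Finally,
$\|u\|_m\ls\|\p_tu\|_{m-2}+\cB_1+\|u\|_{0,m}$, so $\|u\|_m$ is negligible in $L^2$ too.

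\textbf{Step 2: The density.} Apply $\Delta_\cA$ to the first equation of \eqref{sys}. The divergence of the momentum equation is
$(\mu+\kappa)\Delta_\cA\dv_\cA u=\dv_\cA(\rho\Dt u+\rho\nabla_\cA q)$.
So $\vartheta=\Delta_\cA q$ satisfies
\[
\Dt\vartheta+\frac{\rho P'(\rho)}{\mu+\kappa}\vartheta=F,\qquad \|F\|_{m-2}\ls\|u\|_m+\|\p_tu\|_{m-1}+\cB_1 .
\]
Since $v$ is tangent to $\p\Omega$ and $\|v\|_m$ is small,
\[
\frac d{dt}\|\vartheta\|_{m-2}^2+c\|\vartheta\|_{m-2}^2\le C\big(\|F\|_{m-2}^2+\cB_1^2\big).
\]
Thus $\|\vartheta\|_{m-2}$ is negligible in both senses. As $\Delta r=\Delta q$, \eqref{e2} gives
$\|r\|_m\ls\|\vartheta\|_{m-2}+\sqrt\cE\cB+\|r\|_{0,m}$. With \eqref{tang}, this proves the claim about $\cB_0$.

\textbf{Step 3: The stress.} By the momentum equation, $\|\dv_\cA S\|_{m-1}\ls\|\p_tu\|_{m-1}+\cB_0$. By \eqref{e2},
\[
\sqrt\kappa\|u\|_{m+1}\ls\|\dv_\cA S\|_{m-1}+\sqrt\kappa\|u\|_{1,m}+\sqrt{\cE\cD},
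\]
which is negligible in $L^2$. This also bounds $\|S\|_m$ if $d=3$. If $d=2$, then $\dv S$ and $\tr S=2\kappa\dv_\cA u$ determine $\p_zS$ up to $\p_1S$. Hence
\[
\|S\|_m\ls\|\dv_\cA S\|_{m-1}+\kappa\|u\|_{m+1}+\|S\|_{m-1,1}+\sqrt{\cE\cD},
\]
and we conclude by \eqref{e1} and \eqref{tang}.
\end{proof}

\section{A priori estimates and proof of the main results}

\begin{thm}\label{apriori}
If $\kappa>0$ and \eqref{apr} holds with $\delta$ small, then \eqref{est} holds on $[0,T]$.
\end{thm}

\begin{proof}
By Propositions \ref{tan}, \ref{full} and \ref{eta}, $\cX^2$ is negligible. Hence $\cX^2\ls\cE(0)+\cX^3$, and so $\cX^2\ls\cE(0)$. The decay is \eqref{dec}.
\end{proof}

\subsection{The case $\kappa>0$}
Here the local theory is the standard parabolic one. We give the iteration to show that the smallness it requires does not degenerate with $\kappa$.

Let $X$ be the flow starting from $\Phi(0)$, $w=\p_tX$ and $\varrho=(\rho J)(0)$. Then \eqref{NS} is equivalent to $w|_{\Sigma_b}=0$ and
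\begin{equation}\label{lag}
\int_\Omega\varrho(\p_tw+ge_d)\cdot\psi+\int_\Omega\bB(\nabla X)\nabla w:\nabla\psi=\int_\Omega\Pi:\nabla\psi
\end{equation}
for all $\psi$ vanishing on $\Sigma_b$, where $\Pi=(P(\varrho/\det\nabla X)-p_{atm})\operatorname{cof}\nabla X$. The equilibrium parts of $\Pi$ and $g\varrho$ cancel, and the remainders lie in $H^m$. The compatibility conditions carry over, since $\Dt$ is tangent to the boundary.

On $[0,T_0]$ let
\[
N(w)=\sum_{2j\le m}\|\p_t^jw\|_{L^\infty H^{m-2j}}+\sum_{2j\le m+1}\|\p_t^jw\|_{L^2H^{m+1-2j}} .
\]
Take $\tilde w$ with $N(\tilde w)\le K$ and with the prescribed values of $\p_t^j\tilde w(0)$, $2j\le m-2$. Solve \eqref{lag} for $w$, with $X=\Phi(0)+\int_0^t\tilde w$. Since $\|X-X(0)\|_{m+1}\le K\sqrt{T_0}$, \eqref{aA} shows that the form is coercive for small $T_0$. The linear theory \cite{LM} then applies successively to $w,\p_tw,\dots,\p_t^lw$.

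For $j\ge1$, $\p_t^jw$ solves the same problem without gravity and with $\Pi$ replaced by $\Pi_j=\p_t^j\Pi-[\p_t^j,\bB]\nabla w$. Because $\p_tX=\tilde w$, for $2\le2j\le m$ we have
\[
\|\Pi_j(0)\|_{m-2j}\le C,\qquad \|\p_t\Pi_j\|_{L^2H^{m-2j}}\le C(K)(1+N(w)).
\]
The energy identities used in Lemma \ref{time}, and elliptic regularity for the coercive form, give
\[
N(w)\le C_\kappa+C(\kappa,K)\sqrt{T_0}\,(1+N(w)).
\]
So the map $\tilde w\mapsto w$ preserves our set for $K=2C_\kappa$ and small $T_0$. The difference of two images solves \eqref{lag} with a divergence form source bounded by $C(K)|\nabla X_1-\nabla X_2|$. The map is therefore a contraction in $L^\infty L^2\cap L^2H^1$. The same estimate proves uniqueness.

The fixed point has $w\in C H^m\cap L^2H^{m+1}$ and $X-x\in CH^{m+1}$. In flattening coordinates, $(q,u,\eta)$ is continuous in the norm $\sqrt\cE$, and $\cD\in L^1$. The time $T_0$ depends on $\kappa$, but the only smallness used is $\cE(0)\le\delta$. Theorem \ref{apriori} and a continuity argument now prove existence, uniqueness and \eqref{est} for $\kappa>0$, with the stated uniformity.

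\subsection{Existence for $d=2$ and $\kappa=0$}
Keep $(q_0,\eta_0)$ fixed. The $j$-th compatibility condition on $\Sigma_b$ is an equation for $\p_z^{2j}u_0$, and the one on $\Sigma$ is an equation for $\p_z^{2j+1}u_0$. In each, the coefficient of this trace is a positive function times a power of $\mu|\cN|^2I+\kappa\cN\otimes\cN$, which is uniformly invertible. The other terms depend continuously on $\kappa$ and on the lower order traces $\p_z^iu_0\in H^{m-i-1/2}$. Solve these equations successively, and lift the corrections by the inverse trace theorem. This gives data $u_0^\kappa\to u_0$ in $H^m$ that are compatible for $\kappa>0$.

After reducing $\varepsilon_0$, the corresponding solutions satisfy \eqref{est} and \eqref{b2} uniformly. Along a subsequence, $(q,u,\be)$ converges in $C_{loc}([0,\infty);H^s_{loc}(\bar\Omega))$ for all $s<m$. This suffices to pass to the limit in \eqref{sys}. The bound \eqref{est} is kept by weak lower semicontinuity. The same compactness, with the uniqueness proved next, gives the convergence assertion of Theorem \ref{main}.

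\subsection{Uniqueness for $d=2$ and $\kappa=0$}
Suppose that another solution agrees with ours up to some time, which we take as $t=0$. On a short interval both are close to the equilibrium in $C^1$. Let $X,\tilde X$ be their flows, and $Y=X-\tilde X$.

Identify $\mathbb R^2$ with $\mathbb C$. Put $\{f_1,f_2\}=\p_1f_1\p_2f_2-\p_2f_1\p_1f_2$, $\mathsf j=\det\nabla X$ and $\mathsf s=\{X,X_t\}/\mathsf j$. The viscous term of \eqref{lag} equals $\mu\re\int\mathsf s\,\overline{\{X,\psi\}}$. Subtract the two equations and take $\psi=Y_t$. Since $\mathsf s-\tilde{\mathsf s}=\{X,Y_t\}/\mathsf j+O(|\nabla Y|)$, the viscous terms give
\[
\mu\int_\Omega\frac{|\{X,Y_t\}|^2}{\mathsf j}+\mu\re\int_\Omega\overline{\tilde{\mathsf s}}\,\{Y,Y_t\}+O\big(\|\nabla Y\|_0\|\{X,Y_t\}\|_0\big).
\]
Let $A_1=\{X,Y\}$ and $A_2=\{\bar X,Y\}$. As $\{X,\bar X\}=-2i\mathsf j$, the Pl\"ucker identity gives
\[
-2i\mathsf j\,\{Y,Y_t\}=A_1\{\bar X,Y_t\}-A_2\{X,Y_t\}=\p_t(A_1A_2)+O\big(|\nabla Y|\,|\{X,Y_t\}|+|\nabla Y|^2\big).
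\]
The coefficient $c=i\mu\overline{\tilde{\mathsf s}}/(2\mathsf j)$ is small in $L^\infty$. Moreover $\p_tc\in L^2H^1$, because $\p_tu\in L^2H^2$ for both solutions.

Next, $-\Pi$ is the gradient with respect to $\nabla X$ of a function of $(x,\det\nabla X)$. Hence $\tilde\Pi-\Pi=\mathbb H\nabla Y$, where $\mathbb H$ is symmetric and $\p_t\mathbb H\in L^\infty$. Up to a small multiple of $|\nabla Y|^2$,
\[
\mathbb H\nabla Y:\nabla Y=\br P'(\br)(\dv Y)^2-2(P(\br)-p_{atm})\det\nabla Y .
\]
The last term integrates to $O(\|Y\|_0\|\nabla Y\|_0)$, since $P(\br)=p_{atm}$ on $\Sigma$ and $Y=0$ on $\Sigma_b$. Up to a small error, $\dv Y$ and $A_1$ control the symmetric gradient of $Y$. By the usual Korn inequality, for large $N$,
\[
\mathcal Z:=\int_\Omega\big(\varrho|Y_t|^2+\mathbb H\nabla Y:\nabla Y+2\re(cA_1A_2)+|A_1|^2+N|Y|^2\big)\sim\|Y_t\|_0^2+\|Y\|_1^2 .
\]
Since $\p_tA_1=\{X,Y_t\}+O(|\nabla Y|)$, the preceding identities give
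$\mathcal Z'\ls\mathcal Z+\int|\p_tc||\nabla Y|^2$.

Now $\nabla Y$ and $\mathcal Z$ are bounded, and $\|f\|_{L^p}\ls\sqrt p\,\|f\|_1$ in two dimensions. So, for all $p\ge2$,
\[
\mathcal Z'\le C\sqrt p\,(1+\|\p_tc\|_1)\mathcal Z^{1-1/p}.
\]
As $\mathcal Z(0)=0$, we get $\mathcal Z\le(Cp^{-1/2})^p$. Letting $p\to\infty$ gives $Y=0$. This completes the proof of Theorem \ref{main}.\qed

\subsection{Proof of Theorem \ref{sharp}}
The linearized problem is \eqref{lin} with zero sources. Let $\psi_0=\chi e^{kz}(-i\xi/k,1)$, with $k$ large. Then $\|\psi_0\|^2\sim1/k$, and $a(\psi_0)=2\kappa k+o(1)$ by \eqref{form}.

(1) For $s>0$ and $\psi(-b)=0$, consider
\[
\mathcal Q_s(\psi)=s^2(\br\psi,\psi)+s\,a(\psi)+\|h'(\br)^{1/2}\dv(\br\psi)\|^2+\rs g|\psi_d(0)|^2 .
\]
Since $\mu+\kappa>0$, we have $a(\psi)\ge c\|\psi'\|^2-Ck^2\|\psi\|^2$. So $\mathcal Q_s$ has a lowest eigenvalue, which is continuous in $s$ and positive for large $s$. At $s=\epsilon k^2$,
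\[
\mathcal Q_s(\psi_0)\le(C\epsilon^2+2\kappa\epsilon)k^3+O(k^2),
\]
which is negative for small $\epsilon$ and large $k$. Hence $\mathcal Q_s$ has a null vector $\psi$ for some $s>\epsilon k^2$. The required solution is
\[
(q,u,\eta)=e^{st+i\xi\cdot x_h}\big(-h'(\br)\dv(\br\psi),\ s\psi,\ \psi_d(0)\big).
\]

(2) The data $(0,\psi_0,0)$ are compatible for $m=3$, since $\bS[\nabla\psi_0]=0$ near $\Sigma$. The linear flow does not increase $\fe$. Applied to the time derivative, this gives $\|\p_t\hat u(t)\|\ls k\|\psi_0\|$. Thus $\|\hat u(t)\|\ge\|\psi_0\|/2$ for $t\le c/k$. Superposing the frequencies $K\le k\le K+1$, we obtain solutions with $\int_0^1\|u\|_4^2\,dt\gtrsim K\cE(0)$.\qed

\appendix
\section{Analytic tools}

\subsection{Product and commutator estimates}

\begin{lem}\label{prod}
If $0\le s\le s_1,s_2$ and $s_1+s_2>s+d/2$, then $\|f_1f_2\|_s\ls\|f_1\|_{s_1}\|f_2\|_{s_2}$. The same holds on $\Sigma$ with $d-1$ in place of $d$. For horizontal $\p^\alpha$ of order $m\ge3$,
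\begin{gather}
\|[\p^\alpha,f_1]f_2\|_0\ls\|Df_1\|_{m-1}\|f_2\|_{m-1},\quad
\|[\p^\alpha,f_1,f_2]\|_1\ls\|Df_1\|_{m-1}\|Df_2\|_{m-1},\label{p1}\\
\|[\p^\alpha,f_1,f_2]\|_0\ls\|Df_1\|_{m-2}\|Df_2\|_{m-2+(d-1)/2}.\label{p2}
\end{gather}
\end{lem}

\begin{proof}
The first statement is the Sobolev multiplication theorem. Apply it to each term of the Leibniz expansion.
\end{proof}

\begin{lem}
On $\Sigma$ it holds that
\begin{equation}\label{c1}
|[\Lambda^{1/2},c]Df|_0\ls|Dc|_\bA|f|_{1/2},\qquad |[\Lambda^{1/2},c]f|_0\ls|\Lambda^{1/2}c|_\bA|f|_0 .
\end{equation}
If $d=2$, then also
\begin{gather}
|[\cH,c]\p_1f|_0\ls|Dc|_\bA|f|_0,\qquad |[\cH,c]f|_{1/2}\ls|c|_2|f|_{-1/2},\label{c2}\\
\big|[\Lambda^{1/2},c]\p_1f-\tfrac12\p_1c\,\Lambda^{1/2}f\big|_0\ls|c|_{5/2}|f|_0,\label{c3}\\
\big|\cH(c\p_1f)-\Lambda^{1/2}(c\Lambda^{1/2}f)\big|_{1/2}\ls|c|_{5/2}|f|_{1/2}.\label{c4}
\end{gather}
\end{lem}

\begin{proof}
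Each expression has Fourier transform $\int\mathsf m(\xi,\xi')\hat c(\xi-\xi')\hat f(\xi')d\xi'$, and we apply Young's inequality. For \eqref{c1}, use
\[
|\jx^{1/2}-\langle\xi'\rangle^{1/2}|\le\min\big(|\xi-\xi'|\langle\xi'\rangle^{-1/2},\ |\xi-\xi'|^{1/2}\big).
\]
In \eqref{c2}, $|\xi|$ and $|\xi'|$ are at most $|\xi-\xi'|$ on the support of $\mathsf m$. In \eqref{c3}, $|\mathsf m|\ls\langle\xi-\xi'\rangle^{3/2}$; this follows from Taylor's formula if $|\xi-\xi'|\le\langle\xi'\rangle/2$, and is immediate otherwise. In \eqref{c4}, $\mathsf m=\xi'\sgn\xi-\jx^{1/2}\langle\xi'\rangle^{1/2}=O(\langle\xi-\xi'\rangle)$. Finally, $|\Lambda^sc|_\bA\ls|c|_{s+1}$ on the line.
\end{proof}

\subsection{Adjoint Poisson operators}

\begin{lem}\label{trace}
Let $\cT$ be a finite sum of operators
\[
f\mapsto\int_{-b}^0\mathsf m(D)(z|D|)^je^{z|D|}f(\cdot,z)\,dz,
\]
where $j\ge0$ is an integer and $\mathsf m$ is a smooth symbol of order $0$ vanishing for $k\le1$. Then $|\cT f|_{1/2}\ls\|f\|_0$. If $f=0$ for $z>-b/2$, then $|\cT f|_{3/2}\ls\|f\|_0$. Moreover,
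\[
|\cT\Dt f-\Dt\cT f|_{1/2}\ls\|v\|_3\|f\|_0 .
\]
\end{lem}

\begin{proof}
The kernel $\mathsf t(\xi,z)$ satisfies $\|\nabla_\xi^i\mathsf t\|_{L^2_z}\ls\jx^{-1/2-i}$ for $i=0,1$, and it is exponentially small for $z\le-b/2$. This gives the first two bounds.

Let $v^0=v|_\Sigma$, extended independently of $z$. Then
\[
v\cdot\nabla f=v^0_h\cdot Df+\dv((v-v^0)f)-f\dv(v-v^0).
\]
The last term is $O_\Omega(\|v\|_3\|f\|_0)$. In the middle term we integrate by parts. There is no boundary term, because $v_d=0$ on $\p\Omega$. Since $|v-v^0|\le|z|\|\nabla v\|_{L^\infty}$, and since $z\xi\mathsf t$ and $z\p_z\mathsf t$ are kernels of the same type, the first bound applies. For $[\cT,v_h^0]\cdot Df$, use Young's inequality, $|Dv^0|_\bA\ls\|v\|_3$, and
\[
\jx^{1/2}|\xi'|\,\|\mathsf t(\xi,\cdot)-\mathsf t(\xi',\cdot)\|\ls|\xi-\xi'| .
\]
This follows from the kernel bound with $i=1$ if $|\xi-\xi'|\le\langle\xi'\rangle/2$, and from that with $i=0$ otherwise.
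\end{proof}

\subsection{Elliptic estimates without boundary conditions}

\begin{lem}
For integers $0\le j<n$,
\begin{equation}\label{e1}
\|f\|_{j,n-j}\le\varepsilon\|f\|_n+C_\varepsilon\|f\|_{0,n}.
\end{equation}
For $n\ge2$,
\begin{equation}\label{e2}
\|u\|_n\ls\|Lu\|_{n-2}+\|u\|_{0,n},\qquad \|f\|_n\ls\|\Delta f\|_{n-2}+\|f\|_{0,n}.
\end{equation}
\end{lem}

\begin{proof}
The estimate \eqref{e1} is the interpolation inequality in $z$ at each frequency. The coefficient of $\p_z^2$ in $L$ is the invertible matrix $\mu I+\kappa e_d\otimes e_d$. Hence $\|u\|_n\ls\|Lu\|_{n-2}+\|u\|_{n-1,1}$, and \eqref{e2} follows from \eqref{e1}. The Laplacian is treated in the same way.
\end{proof}

\end{document}
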